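\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\dv}{\operatorname{div}}

\title[Clustering in the noisy transformer model]{Single-cluster relaxation from generic initial configurations in the noisy transformer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generic long-time behavior of the noisy transformer model on the sphere, in every dimension, at every inverse temperature and for every positive noise strength. Every stable equilibrium of the mean-field equation is either uniform or a single axially symmetric cluster, and generic initial densities converge to such an equilibrium. For weak noise the cluster is unique up to rotation and is close to a Dirac mass. The system of $N$ tokens reaches the stable equilibria from \emph{every} initial configuration in time $O(\log N)$, and this order is optimal. The proof follows the tokens through three stages. In an initial layer, the noise displaces them from any nearby unstable equilibrium. In a condensation stage, a quasi-monotone free energy carries them past finitely many saddles. In the last stage, for weak noise, the cluster persists for an exponentially long time. The main tools are a {\L}ojasiewicz inequality along approximate trajectories and a reflection argument which shows that all multi-cluster equilibria are unstable.
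\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

\emph{Clustering} is the gathering of initially scattered agents into coherent groups. It is familiar from coupled oscillators, flocks and opinion dynamics, and it also occurs among the tokens of a transformer as they pass through successive layers. Geshkovski, Letrouit, Polyanskiy and Rigollet \cite{GLPR} described this last phenomenon by a system of particles on a sphere, in which time plays the role of depth.

An \emph{inverse temperature} $\beta$ sets the range of their interaction. For $\beta=0$ one obtains the Kuramoto model on the sphere with identical oscillators. For large $\beta$ the interaction is almost local, and several clusters can form and survive for a long time \cite{BPA,GKPR}. Whether one cluster prevails in the end, and how soon, is a central question about these models.

The subject of this article is the \emph{noisy transformer model} \cite{GLPR,Rig,MR2}, which is unnormalized self-attention with diffusion. Let $d\ge2$, let $\Sp$ be the unit sphere of $\mathbb R^d$, and let $P_x$ be the orthogonal projection onto $x^\perp$. The tokens $X_1,\dots,X_N\in\Sp$ solve
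\begin{equation}\label{A-1}
dX_i=\frac1N\sum_{j=1}^N e^{\beta X_i\cdot X_j}P_{X_i}X_j\,dt+\sqrt{2\nu}\,P_{X_i}\circ dB_i,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X_i(t)}.
\end{equation}
Here $\nu>0$ is the \emph{noise strength}, and the $B_i$ are independent Brownian motions in $\mathbb R^d$. Densities and integrals refer to the uniform probability measure on $\Sp$. The mean-field equation is
\begin{equation}\label{A-2}
\partial_t\rho=\nu\Delta\rho-\dv(\rho\nabla K\rho),\qquad K\rho(x):=\int W(x\cdot y)\rho(y)\,dy,
\end{equation}
with $W(z)=e^{\beta z}/\beta$. Both problems have unique global solutions. Equation \eqref{A-2} is a gradient flow of the free energy
\[
F(\rho):=\nu\int\rho\log\rho-\frac12\int\rho\,K\rho .
\]

\subsection{Main results}
An \emph{equilibrium} is a smooth positive probability density for which $\nu\log\rho-K\rho$ is constant.

\begin{definition}\label{D1.1}
An equilibrium $\rho$ is \emph{stable} if
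\[
Q_\rho(f):=\nu\int\frac{f^2}{\rho}-\int f\,Kf\ \ge0\qquad\text{for all } f\in L^2 \text{ with }\int f=0,
\]
and \emph{unstable} otherwise. It is a \emph{single cluster} if $\rho(x)$ is a strictly increasing function of $x\cdot p$ for some $p\in\Sp$.
\end{definition}

We write $\Es$ for the set of stable equilibria and $R(\rho):=|\int x\rho(x)\,dx|$ for the order parameter. With $I_\alpha$ the modified Bessel function, we set
\[
\nu_\#:=\beta^{-1}\Gamma(d/2)\,(2/\beta)^{d/2-1}I_{d/2}(\beta).
\]

\begin{theorem}\label{T1.1}
Let $d\ge2$, $\beta>0$ and $\nu>0$. Then the following statements hold for \eqref{A-2}.
\begin{enumerate}
\item (Relaxation): The solution starting from any probability measure converges in $C^\infty$ to an equilibrium.
\item (No stable multi-cluster state): Every stable equilibrium is uniform or a single cluster. The uniform density is stable if and only if $\nu\ge\nu_\#$.
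\item (Generic initial data): Let $m\ge0$ be an integer. Let $Z$ be the set of $u\in C^m(\Sp)$ for which the solution starting from $e^u/\int e^u$ has an unstable limit. Then $Z$ is meagre, and it is null for every Gaussian measure of full support on $C^m(\Sp)$.
\item (Weak noise): There is $\nu_0=\nu_0(d,\beta)\in(0,\nu_\#)$ with the following property. If $\nu<\nu_0$, then $\Es$ consists of the rotations of one single cluster $\rho_\nu$. This cluster minimizes $F$ and satisfies
\[
R(\rho_\nu)\ge1-5(d-1)e^{\beta}\nu ,
\]
and the complement of $Z$ is open and dense.
\end{enumerate}
\end{theorem}

In particular, a generic solution converges to a single cluster whenever $\nu<\nu_\#$. For the tokens themselves, no genericity assumption is needed. Below, $W_1$ is the Wasserstein distance.

\begin{theorem}\label{T1.2}
Let $d\ge2$ and $\beta,\nu,\varepsilon>0$. There are $C,c,\gamma,N_0>0$ such that the following statements hold for \eqref{A-1}, for all $N\ge N_0$, all initial configurations and all integers $k\ge1$.
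\begin{enumerate}
\item (Condensation in logarithmic time): The time $T_\varepsilon:=\inf\{t: W_1(\mu^N_t,\Es)\le\varepsilon\}$ satisfies
\[
\mathbb P(T_\varepsilon>Ck\log N)\le2^{-k}.
\]
\item (Rare excursions): For all $T>0$,
\[
\mathbb E\int_0^T\mathbf 1\{W_1(\mu^N_t,\Es)>\varepsilon\}\,dt\le C(1+TN^{-\gamma})\log N .
\]
\item (Persistence): If $\nu<\nu_0$, then with probability at least $1-2^{-k}-e^{-cN}$,
\[
W_1(\mu^N_t,\Es)\le\varepsilon\quad\text{for all } t \text{ with } Ck\log N\le t\le e^{cN}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both theorems are deduced from Theorem \ref{T3.1} in Appendix \ref{app:B}.
\end{proof}

\begin{remark}
The order $\log N$ is optimal for every $\nu<\nu_\#$; see Remark \ref{R5.1}. The constants in Theorem \ref{T1.2} come from compactness arguments, and we do not estimate their dependence on $d,\beta,\nu,\varepsilon$.
\end{remark}

Without noise, finitely many tokens merge for almost all initial data \cite{MTG,CRMB,PRY}, but these theorems give no bound on the time required. Chen, Lin, Polyanskiy and Rigollet \cite{CLPR} proved that the noiseless mean-field flow converges to a Dirac mass when $R(\rho_0)>0$ and $\beta$ is below a threshold depending on $\rho_0$.

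With noise, the global dynamics is known for the linear kernel $W(z)=z$ \cite{FL,GPP}. For the exponential kernel, bifurcations of equilibria are studied in \cite{SS,BBR}. Mun and Rosenzweig \cite{MR2} analyze, in all dimensions, the transition at which the uniform density stops being a global minimizer. On the circle, a rearrangement argument shows that \emph{global} minimizers for attractive kernels are uniform or single clusters \cite{GGHPS}, and metastability of the particle system is studied in \cite{Ban}. Information on global minimizers does not prevent a solution from settling in another local minimum. Global convergence is singled out as a separate problem in \cite{MR1}, even for a kernel with two Fourier modes. This leaves the following question.

\begin{question}\label{Q1}
\emph{(Global clustering with noise)} For arbitrary $d$ and $\beta$, can a state with several clusters attract an open set of solutions of \eqref{A-2}? If not, how long do $N$ tokens need to reach a single cluster?
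\end{question}

Theorems \ref{T1.1} and \ref{T1.2} answer Question \ref{Q1}. We know of no earlier answer for general $\beta$.

Our presentation in three stages follows the work of Cho, Dong, Ha and Ryoo \cite{CDHR} on the inertial Kuramoto model. They treat their system, after an initial layer, as a perturbation of a first-order flow. A quasi-monotone functional then forces condensation into a majority cluster, the cluster persists, and the {\L}ojasiewicz theorem gives convergence. Here the perturbation is the sampling noise, and the quasi-monotone functional is a regularized free energy. Their inequality between the order parameter and the mean-square deviation also has a counterpart in Lemma \ref{L4.1}.

For large $\beta$, quasi-monotonicity only leads to \emph{some} equilibrium. The step that closes this gap is Proposition \ref{P4.1}. It adapts to the nonlocal setting an idea of Pacella and Weth \cite{Pac,PW}, namely that solutions of convex semilinear elliptic equations with low Morse index are axially symmetric. Three further ingredients are classical in other settings: the {\L}ojasiewicz--Simon inequality \cite{Sim} (see \cite{CJS} for McKean--Vlasov equations), the graph transform \cite{HPS}, and the use of the distance to an invariant graph to show that noise avoids saddles \cite{Pem,Ben}. We prove the versions that we need.

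\subsection{Roadmap}
Section \ref{sec:2} compares the tokens with the mean-field flow. Section \ref{sec:3} presents three mechanisms and states a theorem for a general class of kernels. Section \ref{sec:4} classifies the stable equilibria, and Section \ref{sec:5} proves the general theorem. Section \ref{sec:6} lists what remains open. The appendices contain the gradient inequality and the specialization to the exponential kernel.

\subsection{Notations and conventions}
Let $\|\cdot\|$ be the norm of the Sobolev space $H:=H^{-s}(\Sp)$ with $s:=d+4$, and let $H_0\subset H$ be the subspace of elements of mass zero. The set $\cP$ of probability measures is compact in $H$. The norm $\|\cdot\|$ and the distance $W_1$ both induce the weak topology on $\cP$, so they are uniformly equivalent there. We write
\[
U_r(\rho):=\{\mu\in\cP:\|\mu-\rho\|<r\},\qquad \langle f,g\rangle:=\int fg .
\]
The set of all equilibria is $\cE$. The constants $C,c>0$ may change from line to line. They never depend on $N$ or on the initial configuration.

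\section{Preliminaries}\label{sec:2}

From now on $W$ is any function in $C^\infty[-1,1]$, and the drift in \eqref{A-1} is $\nabla K\mu^N_t(X_i)$. By the Funk--Hecke formula, $K$ multiplies spherical harmonics of degree $l$ by a number $\widehat W_l$. These numbers decay faster than any power of $l$.

\subsection{The mean-field flow}
Let $S_t:\cP\to\cP$ be the solution map of \eqref{A-2}, and put $\cB(f,g):=-\dv(f\nabla Kg)$.

\begin{lemma}\label{L2.1}
The flow has the following properties.
\begin{enumerate}
\item The maps $S_t$ are Lipschitz on $\cP$, uniformly for bounded $t$. Each extends to a $C^1$ map on a neighborhood of $\cP$ in $H$, with compact derivative if $t>0$.
\item For $t\in[1,2]$, $m\ge0$ and $\mu,\mu'\in\cP$,
\[
S_t\mu\ge c,\qquad \|S_t\mu-S_t\mu'\|_{C^m}\le C_m\|\mu-\mu'\|.
\]
\item If $\rho_0\in\cP$ is a continuous density and $T>0$, then $DS_T(\rho_0)H_0$ is dense in $H_0$.
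\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ is smoothing, $\cB:H^m\times H\to H^{m-1}$ is bounded for every real $m$. The heat semigroup maps $H^{m-1}$ to $H^m$ with norm $O(t^{-1/2})$ for bounded $t$. Hence (1) and the $C^m$ estimate follow from Duhamel's formula by the usual semilinear theory \cite[Chapter 3]{Hen}. The drift $\nabla K\mu$ and its derivatives are bounded uniformly over $\cP$, so the parabolic Harnack inequality gives the lower bound.

For (3), let $\psi_T\in H^s$ annihilate $DS_T(\rho_0)H_0$. Solve the adjoint equation
\[
-\partial_t\psi=\nu\Delta\psi+\nabla K\rho_t\cdot\nabla\psi-K\dv(\rho_t\nabla\psi),\qquad \psi(T)=\psi_T,
\]
where $\rho_t=S_t\rho_0$. Then $\psi(0)$ annihilates $H_0$, so it is constant. Constants solve the adjoint equation, so we may assume $\psi(0)=0$. The density $\rho_t$ is bounded on $[0,T]$, and therefore
\[
\|\partial_t\psi+\nu\Delta\psi\|_{L^2}\le C\|\psi\|_{H^1}.
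\]
By the backward uniqueness theorem \cite{BT}, a function in $C([0,T];H^2)\cap C^1([0,T];L^2)$ that satisfies this inequality and vanishes at $t=0$ vanishes identically. Thus the annihilator consists of constants.
\end{proof}

\subsection{Free energy and equilibria}
Along solutions, for $t>0$,
\begin{equation}\label{B-1}
-\frac{d}{dt}F(\rho_t)=I(\rho_t):=\int\rho_t|\nabla(\nu\log\rho_t-K\rho_t)|^2,\qquad \|\partial_t\rho_t\|\le C\sqrt{I(\rho_t)} .
\end{equation}
An empirical measure has infinite entropy, so we work with
\[
\cF(\mu):=F(S_1\mu).
\]
By Lemma \ref{L2.1}, $\cF$ is Lipschitz on $\cP$. By \eqref{B-1},
\begin{equation}\label{B-2}
\cF(S_1\mu)\le\cF(\mu),\quad\text{with equality if and only if } S_1\mu\in\cE .
\end{equation}
The set $\cE$ is compact in $H$, and hence in every $C^m$.

The linearization of \eqref{A-2} at $\rho\in\cE$ is
\[
Lf=\dv\big(\rho\nabla(\nu f/\rho-Kf)\big).
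\]
For $f$ of mass zero, let $\varphi_f$ solve $-\dv(\rho\nabla\varphi_f)=f$. With respect to the inner product $\int\rho\nabla\varphi_f\cdot\nabla\varphi_g$, the operator $L$ is self-adjoint with compact resolvent, and its quadratic form is $-Q_\rho$. Consequently, at an unstable equilibrium there is a smooth $\zeta\neq0$ with
\begin{equation}\label{B-3}
L\zeta=\lambda\zeta,\qquad\lambda>0,\qquad\int\zeta=0 .
\end{equation}

\subsection{A dynamic approximation scheme}
We shall need a slightly tilted system. Fix a smooth function $\varphi$. For $|\eta|\le1$, let $\mathbb P^\eta$ be the law of the tokens when $\eta\nabla\varphi(X_i)$ is added to the drift, and let $S^\eta_t$ be the corresponding mean-field flow. Thus $\mathbb P^0=\mathbb P$ and $S_t^0=S_t$.

\begin{lemma}\label{L2.2}
For all $N$, all initial configurations, $|\eta|\le1$ and $r>0$,
\[
\mathbb P^\eta\Big(\sup_{t\le2}\|\mu^N_t-S^\eta_t\mu^N_0\|\ge r\Big)\le Ce^{-cNr^2}.
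\]
\end{lemma}

\begin{proof}
By It\^o's formula, $\mu^N$ solves the mean-field equation with the additional term $dM_t$, where
\[
\langle M_t,\psi\rangle=\frac{\sqrt{2\nu}}{N}\sum_i\int_0^t\nabla\psi(X_i)\cdot dB_i .
\]
Since $H^{s-2}\subset C^1$, the process $M$ is a continuous martingale in $H^{2-s}$, with scalar quadratic variation at most $C/N$ on $[0,2]$. A continuous Hilbert-space martingale that starts at zero and has quadratic variation at most $v$ exceeds $r$ in norm with probability at most $Ce^{-cr^2/v}$ \cite{KS}.

The stochastic term in Duhamel's formula is
\[
Y_t=M_t+\int_0^t\nu\Delta e^{\nu(t-t')\Delta}M_{t'}\,dt',
\]
so $\sup_{t\le2}\|Y_t\|\le C\sup_{t\le2}\|M_t\|_{H^{2-s}}$. The difference $f_t=\mu^N_t-S^\eta_t\mu^N_0$ satisfies
\[
\|f_t\|\le\|Y_t\|+C\int_0^t(t-t')^{-1/2}\|f_{t'}\|\,dt'.
\]
The singular Gr\"onwall inequality completes the proof.
\end{proof}

\begin{definition}
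A sequence $\mu_0,\dots,\mu_n$ in $\cP$, with $n\ge1$, is a \emph{$\delta$-chain} if $\|\mu_{k+1}-S_1\mu_k\|\le\delta$ for all $k<n$.
\end{definition}

By Lemma \ref{L2.2} and the Markov property,
\begin{equation}\label{B-4}
\mathbb P\big(\mu^N_0,\mu^N_1,\dots,\mu^N_n\text{ is not an $N^{-1/3}$-chain}\big)\le Cne^{-cN^{1/3}} .
\end{equation}

\section{Clustering mechanisms and strategy}\label{sec:3}

\subsection{Mechanism I. The {\L}ojasiewicz inequality along chains}

\begin{lemma}\label{L3.1}
For each $\rho_*\in\cE$ there are $\theta\in(0,\frac12]$ and $C$ such that
\[
|F(\rho)-F(\rho_*)|^{1-\theta}\le C\sqrt{I(\rho)}
\]
for all smooth probability densities $\rho$ sufficiently close to $\rho_*$ in $C^0$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

In particular, $F$ is locally constant on the compact set $\cE$, so it takes finitely many values there. The next lemma says that a chain can leave an equilibrium only by losing a definite amount of free energy.

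\begin{lemma}\label{L3.2}
Let $\rho_*\in\cE$ and $r>0$, and let $\theta$ be as in Lemma \ref{L3.1}. There is $c_*>0$ such that the following holds for all small $r'>0$. If a $\delta$-chain satisfies
\[
\mu_0\in U_{r'}(\rho_*),\qquad n\delta^\theta\le c_*,\qquad \cF(\mu_k)\ge F(\rho_*)-c_*\quad(0\le k\le n),
\]
then it is contained in $U_r(\rho_*)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Then, by Lemma \ref{L2.1}(2), Lemma \ref{L3.1} applies to $S_t\mu$ for $\mu\in U_r(\rho_*)$ and $t\in[1,2]$. Put
\[
\Phi(\mu):=\operatorname{sgn}\big(\cF(\mu)-F(\rho_*)\big)\,|\cF(\mu)-F(\rho_*)|^\theta,
\]
which is $\theta$-H\"older on $\cP$. Let $y(t)=F(S_t\mu)-F(\rho_*)$. Where $y\ne0$, \eqref{B-1} and Lemma \ref{L3.1} give
\[
-\frac{d}{dt}\big(\operatorname{sgn}(y)|y|^\theta\big)=\theta|y|^{\theta-1}I\ge c\|\partial_tS_t\mu\|.
\]
Where $y=0$, the same lemma is not needed: the zero set of $y$ is a point or an interval on which the solution is stationary. Hence
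\[
\|S_2\mu-S_1\mu\|\le C\big(\Phi(\mu)-\Phi(S_1\mu)\big),\qquad\mu\in U_r(\rho_*).
\]

Suppose that $\mu_0,\dots,\mu_{j-1}\in U_r(\rho_*)$ with $1\le j\le n$. For $k\le j-2$,
\[
\|\mu_{k+2}-\mu_{k+1}\|\le\|S_2\mu_k-S_1\mu_k\|+C\delta\le C\big(\Phi(\mu_k)-\Phi(\mu_{k+1})\big)+C\delta^\theta .
\]
Summing, and using $\|\mu_1-\rho_*\|\le Cr'+\delta$, we get
\[
\|\mu_j-\rho_*\|\le C\big(r'+(r')^\theta+c_*^\theta+c_*\big).
\]
This is less than $r$ when $c_*$ and $r'$ are small. The lemma follows by induction on $j$.
\end{proof}

\begin{corollary}\label{C3.1}
For every $\mu\in\cP$, the solution $S_t\mu$ converges in $C^\infty$ to an equilibrium.
\end{corollary}

\begin{proof}
The sequence $\cF(S_k\mu)$ is nonincreasing. If $\mu'$ is a limit point of $(S_k\mu)$, then $\rho_*=S_1\mu'$ is also a limit point, and $\rho_*\in\cE$ by \eqref{B-2}. We have $\cF(S_k\mu)\ge F(\rho_*)$ for all $k$. Lemma \ref{L3.2} with $\delta=0$ shows that the sequence eventually stays in any given $U_r(\rho_*)$. Now apply Lemma \ref{L2.1}(2).
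\end{proof}

\subsection{Mechanism II. Quasi-monotonicity of the free energy}

\begin{lemma}\label{L3.3}
Along any $\delta$-chain,
\[
\cF(\mu_{k+1})\le\cF(\mu_k)+C\delta .
\]
Moreover, for each open set $O\subset\cP$ containing $\cE$ there is $c_O>0$ such that, for all small $\delta$,
\[
\mu_{k+1}\notin O\quad\Longrightarrow\quad\cF(\mu_{k+1})\le\cF(\mu_k)-c_O .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{B-2} and the Lipschitz bound on $\cF$. For the second, we may assume $O\ne\cP$. Let $2\delta_O>0$ be the distance between $\cE$ and $\cP\setminus O$. If $\delta\le\delta_O$ and $\mu_{k+1}\notin O$, then $\mu_k$ lies in the compact set $\{\mu:\operatorname{dist}(S_1\mu,\cE)\ge\delta_O\}$. On this set $\cF(\mu)-\cF(S_1\mu)$ has a positive lower bound $2c_O$, by \eqref{B-2}. It remains to require $C\delta\le c_O$.
\end{proof}

\subsection{Mechanism III. Repulsion from unstable equilibria}
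Equilibria need not be isolated or hyperbolic. The following lemma requires neither property.

\begin{lemma}\label{L3.4}
Let $\rho_*\in\cE$ be unstable, and let $\zeta$ be as in \eqref{B-3}. There are $r>0$, $a>1$, a Lipschitz function $D:\cP\to[0,\infty)$ and a Lipschitz function $\chi:H_0\to\mathbb R$ such that
\begin{enumerate}
\item $D(S_1\mu)\ge aD(\mu)$ for $\mu\in U_r(\rho_*)$;
\item $D(\mu)+D(\mu')\ge\chi(\mu-\mu')$ for $\mu,\mu'\in\cP$;
\item $\chi(\zeta)>0$, and $\chi(tv)=|t|\chi(v)$ for $t\in\mathbb R$ and $v\in H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A=DS_1(\rho_*)=e^L$ is compact on $H_0$ and has the eigenvalue $e^\lambda>1$. Choose $1<a_-<a_+<e^\lambda$ so that $A$ has no spectrum with modulus in $[a_-,a_+]$. This gives an invariant splitting $H_0=E_+\oplus E_-$ with $\zeta\in E_+$. It also gives an equivalent norm $|v|=\max\{|v_+|,|v_-|\}$ for which
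\[
|Av_+|\ge a_+|v_+|,\qquad|Av_-|\le a_-|v_-| .
\]

Put $\epsilon=(a_+-a_-)/4$. Compose $v\mapsto S_1(\rho_*+v)-\rho_*-Av$ with the nearest-point projection onto the ball $\|v\|\le r$. For small $r$, the resulting map $G$ is $\epsilon$-Lipschitz for $|\cdot|$, and $G(0)=0$.

On the set of $1$-Lipschitz maps $h:E_-\to E_+$ with $h(0)=0$, define
\[
(\mathcal Th)(y):=(A|_{E_+})^{-1}\Big[h\big(Ay+G_-(y+h(y))\big)-G_+(y+h(y))\Big].
\]
Then $\mathcal Th$ has Lipschitz constant at most $(a_-+2\epsilon)/a_+<1$. For the complete metric $\sup_{y\ne0}|h(y)-h'(y)|/|y|$, the map $\mathcal T$ contracts by the factor $(a_-+3\epsilon)/a_+<1$. Let $h$ be its fixed point. The graph of $h$ is then invariant under $A+G$. Set
\[
D(\rho_*+v):=|v_+-h(v_-)|,\qquad\chi(v):=|v_+|-|v_-| .
\]
Assertion (3) is clear, and (2) holds because $h$ is $1$-Lipschitz.

For (1), compare $v$ with the point $v'=v_-+h(v_-)$ of the graph. We have $v-v'\in E_+$ and $|v-v'|=D(\rho_*+v)$, and the image of $v'$ lies on the graph. Therefore
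\[
D\big(S_1(\rho_*+v)\big)\ge\chi\big((A+G)v-(A+G)v'\big)\ge(a_+-2\epsilon)D(\rho_*+v).
\]
Take $a=a_+-2\epsilon$.
\end{proof}

\subsection{Combining the mechanisms}
So far we have used only the smoothness of $W$. To identify the stable equilibria, we impose the framework
\begin{equation}\label{C-1}
\begin{cases}
(\mathcal A_1): & W\in C^\infty[-1,1],\\
(\mathcal A_2): & b:=\min_{[-1,1]}W'>0,\\
(\mathcal A_3): & \widehat W_l\ge0\quad\text{for all } l\ge1 .
\end{cases}
\end{equation}
Condition $(\mathcal A_2)$ says that the force is attractive at all distances. Condition $(\mathcal A_3)$ says that $\langle Kf,f\rangle\ge0$ whenever $\int f=0$.

\begin{theorem}\label{T3.1}
Suppose that $W$ satisfies \eqref{C-1}. Then all conclusions of Theorems \ref{T1.1} and \ref{T1.2} hold, with $\nu_\#:=\max_{l\ge1}\widehat W_l$, with $e^\beta$ replaced by $1/b$, and with constants depending on $W$ in place of $\beta$.
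\end{theorem}

\begin{proof}
The equilibria are treated in Section \ref{sec:4}, and the dynamics in Section \ref{sec:5}.
\end{proof}

\begin{remark}
Condition $(\mathcal A_2)$ cannot simply be dropped. For $W(z)=z^2$ every equilibrium is even, and for small $\nu$ the minimizers are not uniform.
\end{remark}

\section{Stable equilibria are single clusters}\label{sec:4}

Throughout this section we assume \eqref{C-1}. For $e\in\Sp$, let
\[
\tau x:=x-2(x\cdot e)e,\qquad \Sp_e:=\{x\in\Sp:x\cdot e>0\}.
\]
The words even and odd refer to the reflection $\tau$. The operator $K$ preserves parity. For odd $g$,
\begin{equation}\label{D-1}
Kg(x)=\int_{\Sp_e}J(x,y)g(y)\,dy,\qquad J(x,y):=W(x\cdot y)-W(x\cdot\tau y).
\end{equation}
Since $x\cdot y-x\cdot\tau y=2(x\cdot e)(y\cdot e)$, condition $(\mathcal A_2)$ gives $J>0$ on $\Sp_e\times\Sp_e$.

\subsection{Instability of multi-cluster states}

\begin{proposition}\label{P4.1}
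Every stable equilibrium is uniform or a single cluster.
\end{proposition}

\begin{proof}
Let $\rho\in\Es$ and $e\in\Sp$. Put
\[
w:=\rho-\rho\circ\tau,\qquad \bar\rho:=\frac{\rho+\rho\circ\tau}{2},\qquad \ell:=\frac{w}{\log\rho-\log\rho\circ\tau},
\]
with $\ell:=\rho$ where $w=0$. The functions $\bar\rho$ and $\ell$ are even. They are the arithmetic and logarithmic means of $\rho$ and $\rho\circ\tau$, so $\ell<\bar\rho$ wherever $w\ne0$. Subtracting the equilibrium equation from its reflection gives
\begin{equation}\label{D-2}
\nu w/\ell=Kw .
\end{equation}

\smallskip
\noindent$\bullet$ Step A ($w$ does not change sign on $\Sp_e$): Suppose that it does. Let $g_1$ and $g_2$ be the odd extensions of the positive and negative parts of $w|_{\Sp_e}$. They are nonzero, $g_1g_2=0$, and $w=g_1-g_2$. Consider the symmetric form
\[
q(g,g'):=\nu\int\frac{gg'}{\ell}-\langle Kg,g'\rangle .
\]
By \eqref{D-2}, $q(w,\cdot)=0$. Together with \eqref{D-1}, this gives
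\[
q(g_1,g_1)=q(g_2,g_2)=q(g_1,g_2)=-\langle Kg_1,g_2\rangle<0 .
\]
Thus $q(g,g)\le0$ on the two-dimensional space spanned by $g_1$ and $g_2$. Choose $g\ne0$ in this space so that the even function $h:=wg/(2\bar\rho)$ has integral zero. Define
\[
f:=\frac{\rho}{\bar\rho}\,g=g+h .
\]
Then $\int f=0$. Since $g^2/\bar\rho^2$ is even,
\[
\int\frac{f^2}{\rho}=\int\rho\,\frac{g^2}{\bar\rho^2}=\int\frac{g^2}{\bar\rho}<\int\frac{g^2}{\ell}.
\]
The last inequality is strict because $w\ne0$ wherever $g\ne0$. By parity and $(\mathcal A_3)$,
\[
\langle Kf,f\rangle=\langle Kg,g\rangle+\langle Kh,h\rangle\ge\langle Kg,g\rangle .
\]
Hence $Q_\rho(f)<q(g,g)\le0$, which contradicts stability.

\smallskip
\noindent$\bullet$ Step B (Symmetry and monotonicity): Let $\bar x:=\int x\rho(x)\,dx$. Then
\[
\bar x\cdot e=\int_{\Sp_e}(x\cdot e)\,w(x)\,dx .
\]
If $\bar x\cdot e=0$, Step A gives $w\equiv0$. If $\bar x\cdot e>0$, it gives $w\ge0$ on $\Sp_e$ and $w\not\equiv0$. In the latter case $w>0$ on $\Sp_e$, by \eqref{D-1} and \eqref{D-2}.

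Given $x\ne y$ in $\Sp$, take $e=(x-y)/|x-y|$, so that $x\in\Sp_e$ and $\tau x=y$. We find that $\rho(x)=\rho(y)$ if $x\cdot\bar x=y\cdot\bar x$, and that $\rho(x)>\rho(y)$ if $x\cdot\bar x>y\cdot\bar x$. So $\rho$ is uniform if $\bar x=0$, and is a single cluster otherwise.
\end{proof}

For the uniform density, $Q_1(f)=\nu\int f^2-\langle Kf,f\rangle$. It is therefore stable exactly when $\nu\ge\nu_\#$. Note that $\nu_\#\ge\widehat W_1>0$, by \eqref{D-1}.

\subsection{Concentration of a single cluster}
Let $\rho$ be a single-cluster equilibrium with axis $p$. Write
\[
z=x\cdot p,\qquad K\rho=v(z),\qquad R=R(\rho)=\int z\rho>0,\qquad \Lambda:=\int(1-z^2)\rho .
\]
Here $\Lambda$ is the mean-square deviation from the axis.

\begin{lemma}\label{L4.1}
We have $v'\ge bR$ on $(-1,1)$, and
\[
\Lambda\le\frac{(d-1)\nu}{b},\qquad 1-R\le5\Lambda .
\]
\end{lemma}

\begin{proof}
The kernel $W(z)-bz$ is nondecreasing, and its potential is $v(z)-bRz$. If $p\cdot e>0$, then $\rho-\rho\circ\tau\ge0$ on $\Sp_e$. Applying \eqref{D-1} to this kernel, with $e$ chosen as in Step B, shows that $v(z)-bRz$ is nondecreasing.

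Next, we test the identity $\nu\nabla\rho=\rho\nabla K\rho$ against $\nabla z$. Since $\Delta z=-(d-1)z$ and $|\nabla z|^2=1-z^2$,
\[
(d-1)\nu R=\int v'(z)(1-z^2)\rho\ge bR\Lambda .
\]
This bounds $\Lambda$.

A small $\Lambda$ would still allow mass near $-p$, but monotonicity excludes this. Let $\rho_{\rm eq}$ be the value of $\rho$ on the equator. Then
\[
\Lambda\ge\rho_{\rm eq}\int_{z>0}(1-z^2)=\frac{d-1}{2d}\rho_{\rm eq}\ge\frac{\rho_{\rm eq}}4 ,
\]
and therefore
\[
1-R=\int_{z>0}(1-z)\rho+\int_{z<0}(1-z)\rho\le\Lambda+\rho_{\rm eq}\le5\Lambda. \qedhere
\]
\end{proof}

\subsection{Uniqueness for weak noise}

\begin{proposition}\label{P4.2}
There is $\nu_0\in(0,\nu_\#)$ such that, for $\nu<\nu_0$, the set $\Es$ consists of the rotations of one single cluster. It coincides with the set of minimizers of $F$ among smooth positive probability densities.
\end{proposition}

\begin{proof}
Let $\nu\le b/(10(d-1))$. Let $\rho_0,\rho_1$ be single-cluster equilibria with the same axis, and let $v_0,v_1$ be their potentials. Lemma \ref{L4.1} gives $v_i'\ge b/2$. For $t\in[0,1]$, let $\rho_t$ be the probability density proportional to $\exp(((1-t)v_0+tv_1)/\nu)$.

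The ratio of $\rho_t$ to $e^{bz/(2\nu)}$ is nondecreasing in $z$, while $(1-z)^2$ is decreasing. Hence, by Laplace's method,
\[
\operatorname{Var}_{\rho_t}(z)\le\int(1-z)^2\rho_t\le\frac{\int(1-z)^2e^{bz/(2\nu)}}{\int e^{bz/(2\nu)}}\le C\nu^2 .
\]
In this proof $C$ is independent of $\nu$. For a Lipschitz function $h(z)$, it follows that
\begin{equation}\label{D-3}
\Big|\int h\,(\rho_1-\rho_0)\Big|=\frac1\nu\Big|\int_0^1\operatorname{Cov}_{\rho_t}(h,v_1-v_0)\,dt\Big|\le C\nu\operatorname{Lip}(h)\operatorname{Lip}(v_1-v_0).
\end{equation}

By the addition theorem,
\[
v_i(z)=\int\mathsf k(z,y\cdot p)\rho_i(y)\,dy,\qquad \mathsf k(z,z')=\sum_{l\ge0}\widehat W_l\,n_l\,G_l(z)G_l(z').
\]
Here $n_l$ is the dimension of the harmonics of degree $l$, and $G_l$ is the Gegenbauer polynomial with $G_l(1)=1$. On $[-1,1]$ we have $|G_l|\le1$ and $|G_l'|\le l^2$, so $\partial_z\partial_{z'}\mathsf k$ is bounded. Taking $h=\partial_z\mathsf k(z,\cdot)$ in \eqref{D-3} yields
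\[
\operatorname{Lip}(v_1-v_0)\le C\nu\operatorname{Lip}(v_1-v_0).
\]
For small $\nu$, this forces $v_1-v_0$ to be constant, so $\rho_0=\rho_1$.

Finally, let $\mu$ minimize $\cF$ on $\cP$. By \eqref{B-2}, $S_1\mu$ is an equilibrium. It minimizes $F$, because $F(\rho)\ge\cF(\rho)$ for every smooth positive $\rho\in\cP$. Every minimizer of $F$ is a stable equilibrium. For $\nu<\nu_\#$, all stable equilibria are single clusters, by Proposition \ref{P4.1}. For small $\nu$ they are therefore rotations of $S_1\mu$.
\end{proof}

\section{Proof of Theorem \ref{T3.1}}\label{sec:5}

We first finish the proof of the mean-field statements. We then follow the tokens through three stages.
\begin{itemize}
\item Stage A (Initial layer): Near an unstable equilibrium, one unit of time makes $D$ of order $N^{-1/2}$, with probability bounded below.
\item Stage B (Condensation): The displacement grows exponentially and forces a drop of free energy. By quasi-monotonicity, the tokens do not come back, so boundedly many escapes suffice.
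\item Stage C (Persistence): For weak noise, a sublevel set of $\cF$ traps the tokens near the cluster.
\end{itemize}

\subsection{The mean-field statements}
Assertion (1) of Theorem \ref{T1.1} is Corollary \ref{C3.1}, and assertion (2) was proved in Section \ref{sec:4}.

We turn to (3). Cover the unstable equilibria by countably many sets $U_{r_j}(\rho_j)$ from Lemma \ref{L3.4}, with associated functions $D_j$ and $\chi_j$. Put $\Psi_k(u):=S_k(e^u/\int e^u)$. If $u\in Z$, then for some $j$ the orbit stays in $U_{r_j}(\rho_j)$ from some integer time $k\ge1$ on. Since $D_j$ is bounded, Lemma \ref{L3.4}(1) forces $D_j(\Psi_k(u))=0$. Thus $Z$ is covered by the closed sets
\[
Z_{jk}:=\{u\in C^m(\Sp):D_j(\Psi_k(u))=0\}.
\]

Fix $j$, $k$, a point $u_0\in C^m(\Sp)$ and a dense subspace $Y\subset C^m(\Sp)$. The derivative of $u\mapsto e^u/\int e^u$ maps onto the $C^m$ functions of mass zero. By Lemma \ref{L2.1}(3), $D\Psi_k(u_0)Y$ is therefore dense in $H_0$. So there is $h\in Y$ with $\chi_j(D\Psi_k(u_0)h)>0$. Since $\Psi_k$ is $C^1$, there is a ball $V$ around $u_0$ such that
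\[
\chi_j\big(\Psi_k(u+th)-\Psi_k(u)\big)>0\qquad\text{whenever } u,\ u+th\in V,\ t\ne0 .
\]
By Lemma \ref{L3.4}(2), each line parallel to $h$ meets $Z_{jk}\cap V$ at most once. Hence $Z_{jk}$ is nowhere dense.

Given a Gaussian measure of full support, take for $Y$ its Cameron--Martin space, which is dense. The conditional measures on lines parallel to $h$ have no atoms, so $Z_{jk}\cap V$ is null. Countably many such balls $V$ cover the separable space $C^m(\Sp)$. This proves (3).

For (4), the description of $\Es$ follows from Proposition \ref{P4.2} and Lemma \ref{L4.1}. Let $F_0:=\min\cF$. Since $F$ takes finitely many values on $\cE$, there is $\alpha_0>0$ such that
\begin{equation}\label{E-0}
\rho\in\cE,\quad F(\rho)\le F_0+\alpha_0\quad\Longrightarrow\quad F(\rho)=F_0 \text{ and } \rho\in\Es .
\end{equation}
Thus $u\notin Z$ if and only if $\cF(\Psi_k(u))<F_0+\alpha_0$ for some $k$. This is an open condition, and density follows from (3).

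\subsection{Stage A (Initial layer)}

\begin{lemma}\label{L5.1}
Let $\rho_*\in\cE$ be unstable, and let $D$ be as in Lemma \ref{L3.4}. There is $r'>0$ with the following property. For every $M>0$ there is $p_M>0$ such that, for large $N$,
\[
\mu^N_0\in U_{r'}(\rho_*)\quad\Longrightarrow\quad\mathbb P\big(D(\mu^N_1)\ge MN^{-1/2}\big)\ge p_M .
\]
\end{lemma}

\begin{proof}
Define the tilted system with the solution $\varphi$ of $-\dv(\rho_*\nabla\varphi)=\zeta$. The quotient $f_t=(S^\eta_t\mu-S_t\mu)/\eta$ solves
\[
\partial_tf=\nu\Delta f+\cB(f,S_t\mu)+\cB(S^\eta_t\mu,f)-\dv(S^\eta_t\mu\,\nabla\varphi),\qquad f_0=0 .
\]
As $(\mu,\eta)\to(\rho_*,0)$, the coefficients converge in $H$, uniformly for $t\le1$. The limiting equation is $\partial_tf=Lf+\zeta$. By Duhamel's formula, $f_1\to\lambda^{-1}(e^\lambda-1)\zeta$ in $H$. Lemma \ref{L3.4}(2),(3) now gives $r',c_1>0$ such that
\[
D(S^\eta_1\mu)+D(S_1\mu)\ge2c_1\eta\qquad\text{for }\mu\in U_{r'}(\rho_*)\text{ and small }\eta>0 .
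\]

Take $\eta=M'N^{-1/2}$. For at least one $\eta'\in\{0,\eta\}$ we have $D(S_1^{\eta'}\mu^N_0)\ge c_1\eta$. By Lemma \ref{L2.2}, there is $C_1$, independent of $M'$, such that
\[
\mathbb P^{\eta'}\big(D(\mu^N_1)\ge(c_1M'-C_1)N^{-1/2}\big)\ge\tfrac12 .
\]
Choose $M'=(M+C_1)/c_1$. On the time interval $[0,1]$, Girsanov's theorem gives
\[
\mathbb E\Big[\Big(\frac{d\mathbb P^{\eta'}}{d\mathbb P}\Big)^2\Big]\le\exp\Big(\frac{N\eta^2\|\nabla\varphi\|_\infty^2}{2\nu}\Big)=\exp\Big(\frac{M'^2\|\nabla\varphi\|_\infty^2}{2\nu}\Big)=:C_2 .
\]
By the Cauchy--Schwarz inequality, we may take $p_M=1/(4C_2)$.
\end{proof}

\subsection{Stage B (Condensation)}

\begin{lemma}\label{L5.2}
Let $\rho_*\in\cE$ be unstable. There are $r',c_*,p,C>0$ such that $\cF\ge F(\rho_*)-c_*/2$ on $U_{r'}(\rho_*)$ and, for large $N$ and $\mu^N_0\in U_{r'}(\rho_*)$,
\[
\mathbb P\big(\cF(\mu^N_k)<F(\rho_*)-c_*\text{ for some integer }k\le C\log N\big)\ge p .
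\]
\end{lemma}

\begin{proof}
Take $r,a,D$ from Lemma \ref{L3.4}, and then $c_*$ from Lemma \ref{L3.2}. Choose $r'$ small enough for Lemmas \ref{L3.2} and \ref{L5.1} and for the stated lower bound on $\cF$. Put $\delta_k:=\|\mu^N_{k+1}-S_1\mu^N_k\|$. Whenever $\mu^N_k\in U_r(\rho_*)$,
\[
D(\mu^N_{k+1})\ge aD(\mu^N_k)-\operatorname{Lip}(D)\,\delta_k .
\]
Fix $\bar a\in(1,a)$, and consider the event
\begin{equation}\label{E-1}
\operatorname{Lip}(D)\,\delta_k\le(a-\bar a)\,\bar a^{k-1}MN^{-1/2}\qquad\text{for all }k\ge1 .
\end{equation}
By Lemma \ref{L2.2}, the conditional probability that \eqref{E-1} fails, given the history up to time $1$, is at most
\[
\sum_{k\ge1}C\exp(-cM^2\bar a^{2k-2}).
\]
Fix $M$ so that this sum is at most $\frac12$. By Lemma \ref{L5.1}, with probability at least $p_M/2$ we have both \eqref{E-1} and $D(\mu^N_1)\ge MN^{-1/2}$. On this event, induction gives
\[
D(\mu^N_k)\ge\bar a^{k-1}MN^{-1/2}
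\]
as long as the sequence has stayed in $U_r(\rho_*)$. Since $D$ is bounded, the sequence leaves $U_r(\rho_*)$ within $n=\lfloor C\log N\rfloor$ steps.

By \eqref{B-4}, these steps form an $N^{-1/3}$-chain with probability $1-o(1)$. Also $nN^{-\theta/3}\to0$. By Lemma \ref{L3.2}, such a chain cannot leave $U_r(\rho_*)$ unless $\cF$ falls below $F(\rho_*)-c_*$. The lemma follows with $p=p_M/4$.
\end{proof}

\begin{proof}[Proof of assertions (1) and (2) of Theorem \ref{T1.2}]
Let $\mathcal U:=\{\mu\in\cP:W_1(\mu,\Es)<\varepsilon\}$. The compact set $\cE\setminus\mathcal U$ consists of unstable equilibria. Cover it by finitely many neighborhoods $V_1,\dots,V_J$ from Lemma \ref{L5.2}, with centers $\rho_j$ and constants $c_j,p_j$. Let $n_*=O(\log N)$ be an integer that bounds all the escape times in that lemma. The open set $O:=\mathcal U\cup V_1\cup\dots\cup V_J$ contains $\cE$.

Set $\gamma=1/6$, $n=\lceil N^\gamma\rceil$ and $\delta=N^{-1/3}$, so that $n\delta\to0$. Let $\mathcal G$ be the event that $\mu^N_0,\dots,\mu^N_n$ is a $\delta$-chain. We count the integers $k\le n$ for which $\mu^N_k\notin\mathcal U$.

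\smallskip
\noindent$\diamond$ Case A ($\mu^N_k\notin O$): On $\mathcal G$, each such $k\ge1$ lowers $\cF$ by $c_O$, while all the other steps together raise it by at most $Cn\delta$ (Lemma \ref{L3.3}). Since $\cF$ is bounded, there are at most $C$ such times.

\smallskip
\noindent$\diamond$ Case B ($\mu^N_k\in V_j$ for some $j$): We group these times into trials. A trial begins at the first integer time $k$, after the end of the previous trial, at which $\mu^N_k$ lies in some $V_j$. Its type is the least such $j$, and it occupies the times $k,\dots,k+n_*$. It succeeds if $\cF$ falls below $F(\rho_j)-c_j$ at one of these times.

By Lemma \ref{L5.2} and the strong Markov property, a trial of type $j$ succeeds with conditional probability at least $p_j$. So the expected number of trials of type $j$, up to and including the first success, is at most $1/p_j$. On $\mathcal G$, after a success, Lemma \ref{L3.3} keeps $\cF$ below $F(\rho_j)-c_j/2$ up to time $n$, provided $N$ is large. Hence $V_j$ is not visited again by time $n$.

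\smallskip
Combining the two cases with \eqref{B-4}, we obtain
\[
\mathbb E\,\#\{k\le n:\mu^N_k\notin\mathcal U\}\le C+(n_*+1)\sum_{j=1}^J\frac1{p_j}+(n+1)\,\mathbb P(\mathcal G^c)\le C\log N .
\]
This bound is uniform in the initial configuration. By the Markov property, it also holds for the times $t+k$, $k\le n$, for each $t\ge0$. Integrating over $t$ in a unit interval, and splitting $[0,T]$ into blocks of length $n$, proves (2).

If $T_\varepsilon>T$, the integral in (2) equals $T$. By Markov's inequality, $\mathbb P(T_\varepsilon>C\log N)\le\frac12$ for a larger $C$, uniformly in the initial configuration. Iterating this bound proves (1).
\end{proof}

\subsection{Stage C (Persistence)}

\begin{proof}[Proof of assertion (3) of Theorem \ref{T1.2}]
Let $\nu<\nu_0$. For $0<\alpha\le\alpha_0$, with $\alpha_0$ as in \eqref{E-0}, put
\[
\mathcal K_\alpha:=\{\mu\in\cP:\cF(\mu)\le F_0+\alpha\}.
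\]
As $\alpha\to0$, these compact sets decrease to $\{\mu:S_1\mu\in\Es\}$. So we can fix $\alpha$ such that
\[
W_1(S_t\mu,\Es)\le\varepsilon/2\qquad\text{for }\mu\in\mathcal K_\alpha,\ t\in[1,2].
\]
By \eqref{B-2} and \eqref{E-0}, the continuous function $\cF\circ S_1$ is strictly less than $F_0+\alpha$ on $\mathcal K_\alpha$. By compactness, there is $\delta_0>0$ such that every $\delta_0$-chain starting in $\mathcal K_\alpha$ remains there. We decrease $\delta_0$ so that $\|\mu-\mu'\|\le\delta_0$ implies $W_1(\mu,\mu')\le\varepsilon/2$ on $\cP$.

The set $\mathcal K_\alpha$ contains the closed $\varepsilon'$-neighborhood of $\Es$ for some $\varepsilon'>0$. Let $T=T_{\varepsilon'}$. By Lemma \ref{L2.2} and the strong Markov property, for a small $c>0$ and large $N$,
\[
\sup_{t\le2}\|\mu^N_{T+j+t}-S_t\mu^N_{T+j}\|\le\delta_0\qquad\text{for all integers }0\le j\le e^{cN},
\]
with probability at least $1-e^{-cN}$. On this event $\mu^N_{T+j}\in\mathcal K_\alpha$ for all these $j$. Hence $W_1(\mu^N_t,\Es)\le\varepsilon$ for $T+1\le t\le e^{cN}$. Assertion (1), applied with $\varepsilon'$, bounds $T$. This completes the proof of Theorem \ref{T3.1}.
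\end{proof}

\begin{remark}\label{R5.1}
Let $\nu<\nu_\#$, and draw the initial tokens independently and uniformly. Then $\mathbb E\|\mu^N_0-1\|\le CN^{-1/2}$. Since $S_t1=1$, Lemmas \ref{L2.1} and \ref{L2.2} give
\[
\mathbb E\sup_{t\le k}\|\mu^N_t-1\|\le C^{k+1}N^{-1/2}.
\]
The uniform density is at positive distance from the closed set $\Es$. So for small $\varepsilon$ we have $T_\varepsilon\ge c\log N$ with probability tending to one.
\end{remark}

\section{Conclusion and future directions}\label{sec:6}

We have shown that, with any positive amount of noise, no multi-cluster state of the unnormalized self-attention model is stable. Generic mean-field solutions relax to the uniform density or to a single cluster, and only the latter occurs below $\nu_\#$. A system of $N$ tokens reaches these states in time $O(\log N)$ from every starting point. Three issues are not settled here.

\begin{itemize}
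\item The shape of stable equilibria is determined for all $\nu$, but their uniqueness is proved only for $\nu<\nu_0$.
\begin{question}
For $W(z)=e^{\beta z}/\beta$, is there at most one stable single cluster, up to rotation, for every $\nu>0$?
\end{question}

\item Our estimates are not uniform as $\nu\to0$. Theorem \ref{T1.1} yields a Dirac mass when $t\to\infty$ first and $\nu\to0$ afterwards. It makes no claim about the equation with $\nu=0$.

\item With softmax normalization, the drift in \eqref{A-1} is divided by $\beta K\mu^N_t(X_i)$. The functional $F$ then need not decrease along the mean-field flow, and our proofs do not apply.
\begin{question}
Does Theorem \ref{T1.2} have an analogue for the normalized model with noise?
\end{question}
\end{itemize}

\appendix

\section{Proof of Lemma \ref{L3.1}}\label{app:A}

We follow the reduction of Simon \cite{Sim}. Let $X$ be the Banach space of continuous functions of mass zero. For small $f\in X$, put $E(f):=F(\rho_*+f)$, and let $M(f)\in X$ be
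\[
\nu\log(\rho_*+f)-K(\rho_*+f)
\]
minus its mean. Both maps are analytic, $DE(f)g=\langle M(f),g\rangle$, and $M(0)=0$.

The operator $DM(0)$ sends $g$ to $\nu g/\rho_*-Kg$ minus its mean. It is a compact perturbation of an isomorphism, both on $X$ and on the $L^2$ functions of mass zero, and it is symmetric on the latter space. Its kernel $Y$ is finite-dimensional and consists of smooth functions. Let $\Pi$ be the $L^2$-orthogonal projection onto $Y$. Then $DM(0)+\Pi$ is injective, hence invertible, on both spaces. In particular, $\Xi:=M+\Pi$ is an analytic diffeomorphism near $0\in X$.

If $f$ is small in $X$, then $DM(f)-DM(0)$ is small as an operator on $L^2$. Hence, for small $f,g\in X$,
\[
\|f-g\|_2\le C\|\Xi(f)-\Xi(g)\|_2,\qquad\|M(f)-M(g)\|_2\le C\|f-g\|_2 .
\]
Take $g=\Xi^{-1}(\Pi f)$, so that $\Xi(f)-\Xi(g)=M(f)$. We obtain
\[
\|f-g\|_2+\|M(g)\|_2\le C\|M(f)\|_2,\qquad|E(f)-E(g)|\le C\|M(f)\|_2^2 .
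\]

The function $\widetilde E:=E\circ\Xi^{-1}|_Y$ is analytic near $0\in Y$, and $|\nabla\widetilde E(\Pi f)|\le C\|M(g)\|_2$. The {\L}ojasiewicz inequality for analytic functions in finite dimensions \cite{Loj} gives $\theta\in(0,\frac12]$ such that
\[
|\widetilde E(y)-\widetilde E(0)|^{1-\theta}\le C|\nabla\widetilde E(y)|\qquad\text{near } y=0.
\]
Since $\widetilde E(\Pi f)=E(g)$, it follows that
\[
|E(f)-E(0)|\le C\|M(f)\|_2^2+C\|M(f)\|_2^{1/(1-\theta)}\le C\|M(f)\|_2^{1/(1-\theta)} .
\]
Finally, $\|M(f)\|_2^2\le C\,I(\rho_*+f)$, by Poincar\'e's inequality and the lower bound on $\rho_*+f$. \qed

\section{Proof of Theorems \ref{T1.1} and \ref{T1.2}}\label{app:B}

The kernel $W(z)=e^{\beta z}/\beta$ is smooth, and $\min W'=e^{-\beta}$. The Funk--Hecke formula gives
\[
\widehat W_l=\beta^{-1}\Gamma(d/2)\,(2/\beta)^{d/2-1}I_{l+d/2-1}(\beta)>0 .
\]
Thus \eqref{C-1} holds with $b=e^{-\beta}$. Since $I_\alpha(\beta)$ decreases in $\alpha\ge0$, we have $\max_{l\ge1}\widehat W_l=\widehat W_1$, which is the number $\nu_\#$ of Section \ref{sec:1}. Theorem \ref{T3.1} now gives both theorems. \qed

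\end{document}
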